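# Packing non-fat objects of arbitrary sizes, without the geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kisfaludi-Bak, Marx and van der Zanden solved Independent Set for $n$ similarly sized objects in $\mathbb R^d$ with stabbing number $\alpha$ in time $2^{O(\alpha n^{1-1/d})}$. For arbitrary sizes they had $\alpha^d$ in place of $\alpha$, and asked whether this is optimal. We obtain time
$$(2n/k)^{O(\alpha k^{1-1/d})}\le 2^{O(\alpha n^{1-1/d})}$$
for arbitrary sizes, where $k$ is the independence number and stabbing is measured across scales. The algorithm is deterministic, handles weights, uses polynomial space, and needs only the intersection graph. If stabbing is measured one scale at a time, an extra term appears, and we show that it is necessary under the Satisfiability Hypothesis. We also answer their question on Dominating Set.

## 1. Introduction

Fix $d\ge2$ and put $\theta=1-1/d$. An *object* is a nonempty bounded subset of $\mathbb R^d$; it need not be convex or connected. Families may contain repetitions. Objects are *similarly sized* if the ratios of their diameters are bounded by a constant. Hidden constants depend only on $d$ and, where relevant, on that ratio. Logarithms are binary, and $\operatorname{ind}$ denotes the independence number.

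For $\alpha\ge1$, we consider three conditions on a family. Each must hold for every $r>0$ and every ball $B$ of radius $r$.

* **$\alpha$-stabbed** [1]: the objects contained in $B$ with diameter in $[r/2,r)$ can be pierced by at most $\alpha^d$ points.
* **$\alpha$-stabbed across scales** (as in Chan [4]): the objects meeting $B$ with diameter at least $r$ can be pierced by at most $\alpha^d$ points.
* **$\alpha$-tame**: $B$ meets at most $\alpha^d$ pairwise disjoint objects of diameter at least $r$.

The second condition implies the third. A similarly sized $\alpha$-stabbed family is $O(\alpha)$-tame, by Lemma 4. The *number of scales* $\Lambda$ of a family is the number of intervals $[2^j,2^{j+1})$, $j\in\mathbb Z$, that contain the diameter of an object.

### Previous results

Kisfaludi-Bak, Marx and van der Zanden [1, Theorems 1 and 4] solve Independent Set for similarly sized $\alpha$-stabbed objects in time $2^{O(\alpha n^\theta)}$, and in time $n^{O(\alpha k^\theta)}$. Both algorithms use the geometric representation. For arbitrary sizes they report an exponent with $\alpha^d$ in place of $\alpha$, and their first open problem asks for the true dependence.

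For constant fatness, de Berg et al. [2] obtain time $2^{O(n^\theta)}$. They allow either arbitrary sizes or the absence of a representation, but not both. Fomin et al. [3] achieve polynomial space without a representation, again for similarly sized objects. For polygons in the plane, Marx and Pilipczuk [5] obtain time $n^{O(\sqrt k)}$ from the representation, with no fatness assumption.

General tools that use only the graph give larger exponents. Dallard et al. [6] need time $2^{O(t^2)}n^{O(t)}$ for tree-independence number $t$, and here $t$ can be of order $n^\theta$. Munaro [7] obtains time $2^{O(n^{1-\delta})}$, with a class-dependent $\delta>0$, on hereditary classes of strongly sublinear tree-independence number.

### New results

**Theorem 1.** There is a deterministic polynomial-space algorithm that, given only a graph $G$ with nonnegative rational vertex weights, returns a maximum-weight independent set. Let $n=|V(G)|\ge2$ and $k=\operatorname{ind}(G)$. Up to a factor polynomial in the bit length of the weights, its running time is as follows.

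**(a)** If $G$ is the intersection graph of an $\alpha$-tame family in $\mathbb R^d$, of arbitrary sizes, the time is
$$2^{O(\alpha k^{1-1/d}\log(2n/k))}\le 2^{O(\alpha n^{1-1/d})}.$$

**(b)** If $G$ is the intersection graph of an $\alpha$-stabbed family with $\Lambda$ scales, the time is
$$2^{O(\alpha k^{1-1/d}\log(2n/k)+\alpha^d\Lambda\log^2 n)}.$$

For any given $1\le k\le n$, the existence of an independent set of size $k$ can be decided within the same bounds.

Part (a) contains Theorems 1 and 4 of [1] and improves on them in four ways.

1. **Sizes are arbitrary.** The dependence on $\alpha$ in this case drops from $\alpha^d$ to $\alpha$.
2. **No representation is needed.** To my knowledge, time $2^{O(n^{1-1/d})}$ without a representation is new even for disk graphs and ball graphs.
3. **The bound is better also for similarly sized objects.** At $k=n/\log^2 n$, the exponent is smaller than both exponents of [1] by a factor $\Omega(\log n/\log\log n)$. When $k=\Theta(n)$, it matches their better exponent.
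4. **Packing replaces piercing.** For example, convex objects with $\operatorname{vol}\ge(\operatorname{diam}/\alpha)^d$ are $O(\alpha)$-tame. Indeed, shrink each object towards one of its points in $B$ until its diameter is $r$, and compare volumes inside the doubled ball. The stabbing bound in [1] loses a factor $\log^{1/d}\alpha$ for such objects.

The lower bound of [1] assumes the Exponential Time Hypothesis, which recent preprints report to be false; see [8]. Nothing here depends on those preprints. We state optimality under the Satisfiability Hypothesis (SH) of Stearns and Hunt. It is equivalent to the statement that, for every $\delta>0$, 3-SAT instances of size $m$ cannot be solved in time $2^{O(m^{1-\delta})}$ [8].

**Theorem 2.** Fix $d\ge3$ and rationals $0\le a\le1/d$ and $b\ge0$. Put
$$\sigma=\max\{a+1-1/d,\ \min\{1,\ ad+b\}\}.$$
Independent Set for $O(n^a)$-stabbed families with $O(n^b)$ scales can be solved in time $2^{O(n^\sigma\log^2n)}$. Under SH it cannot be solved in time $2^{O(n^{\sigma-\delta})}$ for any $\delta>0$, even for explicitly given axis-parallel boxes.

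Taking $a=0$ and $b=1$ shows that the single-scale stabbing number alone does not control families of arbitrary sizes. The $\alpha^d$ bound in [1] should therefore be read across scales. Theorems 1 and 2 answer the open problem under both readings.

The second open problem of [1] asks for a subexponential algorithm for Dominating Set, even just for axis-parallel $1\times n^\varepsilon$ and $n^\varepsilon\times1$ rectangles.

**Theorem 3.** Given $n$ similarly sized $\alpha$-stabbed objects with their representation, a minimum dominating set can be found in time $2^{O(\alpha n^{1-1/d})}$ and polynomial space.

For those rectangles $\alpha=O(n^{\varepsilon/2})$, so the time is $2^{O(n^{(1+\varepsilon)/2})}$.

### Method and credit

In Theorem 1, geometry serves only to show that a fractional separator exists which is light on every independent set. The algorithm finds a comparable one from the graph, losing only a constant factor. It tests lightness by calling itself on subgraphs of smaller independence number.

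The existence proof is the smallest-ball argument of Smith and Wormald [9], used for low-density objects by Har-Peled and Quanrud [10]. The search uses the classical perceptron argument, the idea of guessing the sides of a few representatives (compare Feige and Mahdian [11]), and the removal of a matching of close pairs (Arora, Rao and Vazirani [12]). In related work, Chudnovsky, E S and Lokshtanov [13] round fractional separators to separators of small independence number. Bonnet and Chang [14] obtain cutting planes from recursive calls in an approximation scheme.

## 2. From geometry to a graph property

We use the standard fact that a ball of radius $R$ can be covered by at most $(1+2R/r)^d$ balls of radius $r$. Balls are closed. For a real $\rho\ge1$ and an integer $\gamma\ge0$, consider the following condition.

> **(P)** For all $0<r\le R$, every ball of radius $R$ meets at most $\gamma+\rho(R/r)^d$ pairwise disjoint objects of diameter at least $r$.

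**Lemma 4.** An $\alpha$-tame family satisfies (P) with $\rho=(3\alpha)^d$ and $\gamma=0$. An $\alpha$-stabbed family with $\Lambda$ scales satisfies (P) with $\rho=O(\alpha^d)$ and $\gamma=O(\alpha^d\Lambda)$.

*Proof.* The first claim follows from the covering fact.

For the second, consider the objects with diameter in $[\lambda,2\lambda)$ that meet a ball of radius $\lambda/2$. Those of diameter less than $3\lambda/2$ lie in the concentric ball of radius $2\lambda$. The others lie in the concentric ball of radius $3\lambda$. Applying the definition to these two balls shows that at most $2\alpha^d$ of the objects are pairwise disjoint.

A ball of radius $R$ therefore meets $O(\alpha^d(1+(R/\lambda)^d))$ pairwise disjoint objects of this scale. Sum over the at most $\Lambda$ occupied scales $\lambda=2^j>r/2$. The terms $(R/\lambda)^d$ sum to $O((R/r)^d)$. ∎

A *length function* on a graph $G=(V,E)$ is a vector $y\in[0,1]^V$. Write $y(U)=\sum_{v\in U}y_v$. The length of a path is the sum over all its vertices, including its ends. Let $\operatorname{dist}_y$ be the minimum length of a path between two vertices or sets, or $\infty$ if there is no path. On vertices it satisfies the triangle inequality.

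For integers $\beta\ge1$ and $\gamma\ge0$, put
$$\phi(i)=\gamma+\lceil\beta i^\theta\rceil,\qquad \kappa=\tfrac12\,9^{-d}.$$
Call $y$ **$c$-light** if $y(I)\le c\,\phi(|I|)$ for every independent set $I$.

Call $G$ **$\phi$-separable** if, for every independent set $J$ with $|J|>1/\kappa$, there are a 1-light length function $y^*$ and sets $X^*,Z^*\subseteq J$ with
$$|X^*|,|Z^*|\ge\kappa|J|,\qquad \operatorname{dist}_{y^*}(X^*,Z^*)\ge1 .$$
This property passes to induced subgraphs, by restricting $y^*$.

**Lemma 5.** The intersection graph of a family satisfying (P) is $\phi$-separable, with $\beta=\lceil4\rho^{1/d}\rceil$ and the same $\gamma$.

*Proof.* Choose a point in each object of $J$. These points are distinct. Take a smallest ball containing at least $\kappa|J|>1$ of them. Its radius is positive, so we may assume it is $B(0,1)$.

The ball $B(0,2)$ is covered by $9^d$ balls of radius $1/2$. By minimality, it contains fewer than $9^d\kappa|J|=|J|/2$ chosen points. Let $X^*$ be the objects of $J$ whose points lie in $B(0,1)$. Let $Z^*$ be those whose points lie outside $B(0,2)$. Both sets are large enough.

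Define the 1-Lipschitz function $f(x)=\min\{1,\max\{0,\|x\|-1\}\}$. For every object $v$, put
$$y^*_v=\sup_v f-\inf_v f.$$
Consecutive objects on a path share a point. Along a path from $X^*$ to $Z^*$, the function $f$ goes from $0$ to $1$, so the path has length at least $1$.

Let $I$ be independent, and suppose the $i$-th largest value of $y^*$ on $I$ is $\delta>0$. Then $i$ disjoint objects of diameter at least $\delta$ meet $B(0,2)$. By (P), $i\le\gamma+\rho(2/\delta)^d$. If $i>\gamma$, this gives $\delta\le2(\rho/(i-\gamma))^{1/d}$. Hence
$$y^*(I)\le\gamma+2\rho^{1/d}\sum_{j=1}^{|I|}j^{-1/d}\le\gamma+4\rho^{1/d}|I|^\theta.\qquad∎$$

## 3. The algorithm

**Proposition 6.** There is a deterministic procedure that takes $\beta,\gamma$, a weighted graph $G$ on at most $n$ vertices, and an integer $1\le k\le n$ with $\operatorname{ind}(G)\le k$. It either returns a maximum-weight independent set or reports failure. It does not fail if $G$ is $\phi$-separable. In either case it uses polynomial space and, up to a factor polynomial in the bit length of the weights, time
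$$2^{O(\beta k^\theta\log(2n/k)+\gamma\log^2n)}.$$

We prove this by induction on $k$. The value $n$ stays fixed in the recursion.

### 3.1 Setup

Put
$$\varepsilon=\kappa/200,\qquad W=6\phi(k),\qquad h=\lceil k/2\rceil,\qquad k'=\lfloor(1-\varepsilon/4)k\rfloor .$$
A 6-light function has total at most $W$ on every independent set.

If $W>\varepsilon^2k/16$, try all vertex sets of size at most $k$. Their number is at most $(en/k)^k=2^{O(W\log(2n/k))}$. From now on assume
$$W\le\varepsilon^2k/16. \tag{1}$$
Then $k\ge96/\varepsilon^2$, so $1/\kappa<h$ and $h+1\le k'<k$.

An *oracle call* is a recursive call with bound $k'$. It may use any weights and any induced subgraph of independence number at most $k'$. If an oracle call fails, the whole procedure fails.

Given an ordering of $V$, a *scan* computes the independence numbers of successive prefixes by oracle calls, stopping when the value $h+1$ appears. These calls are legitimate, because adding a vertex raises the independence number by at most one.

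First scan an arbitrary ordering. If $h+1$ never appears, then $\operatorname{ind}(G)\le h$, and one more oracle call solves the instance. Otherwise $\operatorname{ind}(G)>h$, and the scan provides an independent set $J$ of size $h$. Fix this set.

A **split** is a triple $(y,X,Z)$ in which $y$ is 6-light, $X,Z\subseteq J$, and
$$|X|,|Z|\ge\varepsilon h,\qquad\operatorname{dist}_y(X,Z)>\varepsilon.$$
We first find a split, and then branch on it.

### 3.2 Testing lightness

**Lemma 7.** Given a length function $y$, with $O(n)$ oracle calls we can either find an independent set $I$ with $y(I)\ge\phi(|I|)+1$, or correctly conclude that $y$ is 6-light.

*Proof.* Order $V$ by nonincreasing $y$ and scan. For $1\le j\le h$, let $U_j$ be the longest prefix with independence number $j$. Use the oracle to find an independent set $I_j\subseteq U_j$ maximizing $y(I_j)$. If $y(I_j)\ge2\phi(j)$ for some $j$, return $I_j$. This is valid because $|I_j|\le j$ and $\phi(j)\ge1$.

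Otherwise, let $I$ be any nonempty independent set, and put $j=\min\{|I|,h\}\ge|I|/2$. The prefix $U_j$ contains an independent set of size $j$. By the ordering, every vertex outside $U_j$ thus has length at most $y(I_j)/j$. Therefore
$$y(I)\le y(I_j)+\frac{|I|}{j}\,y(I_j)\le 3y(I_j)\le6\phi(|I|).\qquad∎$$

### 3.3 Finding a split

**Lemma 8.** With $2^{O(W)}n^{O(1)}$ time and oracle calls, and polynomial space, we can either output a split or fail. We do not fail if $G$ is $\phi$-separable.

*Proof.* We use two *rules*, given below. A rule takes a 6-light function $y$ and produces either a split or a vector $x\in[0,1]^V$.

A *run* of a rule starts from $y=0$ and performs $n^2/\varepsilon^2+1$ rounds of the following steps.

1. Apply Lemma 7. If it returns a set $I$, put $x=-\mathbf 1_I$.
2. Otherwise apply the rule. If it produces a split, output the split and end the whole search. If not, it supplies $x$.
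3. Replace $y$ by $y+(\varepsilon/n)x$ and clip every coordinate to $[0,1]$.

For the analysis, suppose that $G$ is $\phi$-separable, and fix $y^*,X^*,Z^*$ for $J$. The algorithm does not know them. Call a round *useful* if
$$\langle x,y^*-y\rangle\ge\varepsilon.$$
We have $\|x\|_2^2\le n$, and clipping does not increase the distance to $y^*$. So a useful round decreases $\|y-y^*\|_2^2$ by at least $2\varepsilon^2/n-\varepsilon^2/n=\varepsilon^2/n$. Initially this quantity is at most $n$, so not all rounds of a complete run are useful. A round with $x=-\mathbf 1_I$ is useful, since $y(I)-y^*(I)\ge1$. We conclude:

> **(★)** If a run outputs no split, then in some round the rule supplies a vector $x$ with $\langle x,y^*\rangle<\langle x,y\rangle+\varepsilon$.

**Rule 1: clustering.** Let $H=\{v:y_v>\varepsilon\}$.

Suppose first that no component of $G-H$ contains more than $(1-\varepsilon)h$ vertices of $J$. Partition $J$ according to these components, making each vertex of $J\cap H$ a singleton part. Some union $X$ of parts has size between $\varepsilon h$ and $(1-\varepsilon)h$. To find it, take one part of size at least $\varepsilon h$ if there is one, and otherwise add parts until that size is reached. Every path from $X$ to $J\setminus X$ meets $H$, so $(y,X,J\setminus X)$ is a split.

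Otherwise, a component $C$ of $G-H$ contains more than $(1-\varepsilon)h$ vertices of $J$. Greedily choose a maximal set $A\subseteq C$ of *centres* whose pairwise distances within $G[C]$ exceed $4\varepsilon$. We claim that
$$|A|\le2W/\varepsilon. \tag{2}$$

This is clear if $|A|=1$. Otherwise, for each $a\in A$ take an induced path in $G[C]$ from $a$ to another centre. Let $Q_a$ be its minimal initial segment of length greater than $\varepsilon$. Since $C$ avoids $H$, we have $y(Q_a)\le2\varepsilon$. Two of these segments can neither intersect nor be adjacent, since their centres would then be within distance $4\varepsilon$. Their union thus induces disjoint paths, so it is a union of two independent sets. Hence $\varepsilon|A|\le2W$, which proves (2).

By maximality of $A$, every $v\in J\cap C$ has a path $P_v$ of length at most $4\varepsilon$ to a centre $\pi(v)$. Record the *clustering* $\pi:J\cap C\to A$, and supply
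$$x=\frac1h\sum_{v\in J\cap C}\mathbf 1_{P_v}.$$
Note that $\langle x,y\rangle\le4\varepsilon$.

**Rule 2: pushing two sets apart.** This rule depends on two disjoint sets $X_0,Z_0\subseteq J$, each of size at least $3\kappa h/4$. Choose a maximal matching $M$ of pairs $(u,v)\in X_0\times Z_0$ with $\operatorname{dist}_y(u,v)\le1/8$.

If $|M|<\kappa h/2$, the unmatched parts of $X_0$ and $Z_0$ have size at least $\kappa h/4\ge\varepsilon h$. Their distance exceeds $1/8>\varepsilon$, so together with $y$ they form a split.

Otherwise take a shortest path $P_{uv}$ for each matched pair, and supply
$$x=\frac1{|M|}\sum_{(u,v)\in M}\mathbf 1_{P_{uv}}.$$
Note that $\langle x,y\rangle\le1/8$.

**The search.** Perform one run of Rule 1. Then consider each recorded clustering $\pi$ and each pair of disjoint sets $A_X,A_Z$ of its centres. Put $X_0=\pi^{-1}(A_X)$ and $Z_0=\pi^{-1}(A_Z)$. If both have size at least $3\kappa h/4$, perform a run of Rule 2. Fail if no run outputs a split.

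By (2), there are $2^{O(W)}n^{O(1)}$ rounds in total. The entries of each $x$ are fractions with denominator at most $n$, so all numbers have polynomial bit length. Any output is a split, whether or not $G$ is $\phi$-separable.

**The search succeeds on separable graphs.** Suppose the run of Rule 1 outputs no split. By (★), one recorded clustering satisfies
$$\sum_{v\in J\cap C}y^*(P_v)<5\varepsilon h .$$
For this clustering, call $v\in J$ *typical* if $v\in C$ and $y^*(P_v)\le1/8$. At most $\varepsilon h+40\varepsilon h\le\kappa h/4$ vertices of $J$ are not typical.

Let $A_X$ be the set of centres of the typical vertices of $X^*$. Define $A_Z$ likewise from $Z^*$. These sets are disjoint, because a common centre would give $\operatorname{dist}_{y^*}(X^*,Z^*)\le1/4$. The corresponding sets $X_0$ and $Z_0$ contain the typical vertices of $X^*$ and $Z^*$, respectively. So both have size at least $3\kappa h/4$, and this pair is among those tried.

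Under $y^*$, a typical $u\in X_0$ is within distance $1/4$ of $X^*$, through its centre. Similarly, a typical $v\in Z_0$ is within distance $1/4$ of $Z^*$. Hence $\operatorname{dist}_{y^*}(u,v)\ge1/2$.

Whenever Rule 2 supplies a vector in this run, we have $|M|\ge\kappa h/2$. At least half of the matched pairs then consist of two typical vertices. Thus
$$\langle x,y^*\rangle\ge1/4\ge\langle x,y\rangle+\varepsilon .$$
By (★), this run outputs a split. ∎

### 3.4 Branching on a split

Define
$$K=W\lceil\log(2n/k)\rceil+\Big\lceil12\sum_{j=1}^{k-1}\frac{\phi(j)}j\Big\rceil=O\big(\beta k^\theta\log(2n/k)+\gamma\log n\big).$$

**Lemma 9.** Given a split $(y,X,Z)$, we can find a maximum-weight independent set with $2^{O(K)}n^{O(1)}$ time and oracle calls, and polynomial space.

*Proof.* We first assign numbers $p_v$ that will control the enumeration inside the separator. Order $V$ by nonincreasing $y$. By a scan, compute
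$$r(v)=\min\{h,\ \operatorname{ind}(\text{the prefix ending at }v)\},\qquad p_v=r(v)/n\in(0,1].$$
There is an independent set of $r(v)$ vertices, each of length at least $y_v$. So $r(v)y_v\le W$, and
$$\sum_{v\in V}y_vp_v\le W. \tag{3}$$

Let $I=\{v_1,\dots,v_m\}$ be an independent set, listed in this order. Since $m\le k$, we have $r(v_i)\ge\min\{h,i\}\ge i/2$. Hence
$$\log(1/p_{v_i})\le\log(2n/i)\le\log(2n/k)+\sum_{j=i}^{k-1}\frac2j .$$
Multiply by $y_{v_i}$ and sum over $i$. Lightness gives $\sum_{i\le\min\{j,m\}}y_{v_i}\le6\phi(j)$ for every $j$, so
$$\sum_{v\in I}y_v\log(1/p_v)\le K. \tag{4}$$

*The separators.* Put $b_v=\operatorname{dist}_y(X,v)$. For $0<t<\varepsilon$, partition $V$ into
$$L_t=\{v:b_v<t\},\qquad S_t=\{v:b_v-y_v<t\le b_v\},\qquad R_t=\{v:t\le b_v-y_v\}.$$
There are $O(n)$ distinct partitions. No edge joins $L_t$ to $R_t$, since $b_v-y_v\le b_u$ for every edge $uv$. Also, $X$ avoids $R_t$ and $Z$ avoids $L_t$.

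Call $t$ *admissible* if
$$|S_t\cap J|\le4W/\varepsilon\qquad\text{and}\qquad p(S_t)\le4W/\varepsilon.$$
By (1), $4W/\varepsilon\le\varepsilon k/4$, while $|X|,|Z|\ge\varepsilon k/2$. So for admissible $t$, both $X\cap L_t$ and $Z\cap R_t$ have size at least $\varepsilon k/4$. Any independent set in $L_t$ can be extended by $Z\cap R_t$, and symmetrically for $R_t$. Therefore
$$\operatorname{ind}(L_t),\ \operatorname{ind}(R_t)\le k'. \tag{5}$$

*The enumeration.* For each admissible partition, list the independent sets $T\subseteq S_t$ satisfying
$$\prod_{v\in T}p_v\ge2^{-4K/\varepsilon}. \tag{6}$$
Their number is at most
$$2^{4K/\varepsilon}\prod_{v\in S_t}(1+p_v)\le2^{4K/\varepsilon}e^{4W/\varepsilon}=2^{O(K)}.$$
This family is closed under taking subsets, so backtracking lists it with polynomial delay and space.

For each $T$, solve $L_t\setminus N(T)$ and $R_t\setminus N(T)$ with the given weights. These are legitimate oracle calls by (5). The two answers together with $T$ form an independent set. Return the heaviest set found.

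*Correctness.* Let $I$ be an optimal solution, and choose $t$ uniformly in $(0,\varepsilon)$. Then $\Pr[v\in S_t]\le y_v/\varepsilon$. By lightness, (3) and (4),
$$\mathbb E\,|S_t\cap J|\le \frac W\varepsilon,\qquad \mathbb E\,p(S_t)\le \frac W\varepsilon,\qquad\mathbb E\sum_{v\in I\cap S_t}\log\frac1{p_v}\le \frac K\varepsilon .$$
By Markov's inequality, each quantity exceeds four times its bound with probability at most $1/4$. Hence there is an admissible $t$ for which $T=I\cap S_t$ satisfies (6). That branch returns a set at least as heavy as $I$. ∎

### 3.5 Completing the proofs

*Proof of Proposition 6.* Apply Lemma 8 and then Lemma 9. By induction, every returned answer is correct. Since separability passes to induced subgraphs, no call fails on a $\phi$-separable graph.

A call with bound $k$ makes $2^{O(K)}n^{O(1)}$ calls with bound $k'$. The successive bounds satisfy $k_j\le(1-\varepsilon/4)^jk$. The depth is therefore $O(\log 2k)$, and the space is polynomial. The logarithm of the running time is
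$$O\Big(\sum_j\big(\beta k_j^\theta\log(2n/k_j)+(\gamma+1)\log n\big)\Big).$$

Write $\log(2n/k_j)=\log(2n/k)+\log(k/k_j)$, and use $\log(k/k_j)=O((k/k_j)^{\theta/2})$. The first terms then sum geometrically to $O(\beta k^\theta\log(2n/k))$. The terms with $\gamma$ sum to $O(\gamma\log^2n)$. The remainder is absorbed, because
$$\log(2k)\log n\le\log^2(2k)\log(2n/k)=O(k^\theta\log(2n/k)).\qquad∎$$

*Proof of Theorem 1.* By Lemmas 4 and 5, $G$ is $\phi$-separable with $\beta=O(\alpha)$. We have $\gamma=0$ in case (a) and $\gamma=O(\alpha^d\Lambda)$ in case (b).

Suppose first that $\beta$ and $\gamma$ are known. Add the vertices one at a time. Compute the independence number of each prefix by Proposition 6, using the previous value plus one as the bound. This determines $k$, and a final call solves the weighted problem. For the decision version, stop when the value reaches the given $k$.

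To dispense with knowing the parameters, interleave these computations for all $1\le\beta\le n$ and $0\le\gamma\le n$. Return the answer of the first one that finishes without failure. Larger values are unnecessary, since a parameter equal to $n$ already triggers exhaustive search, which never fails. Thus the algorithm is correct on every graph, and the overhead is polynomial.

Finally, $k^\theta\log(2n/k)=O(n^\theta)$ for $1\le k\le n$. ∎

## 4. The number of scales matters

**Lemma 10.** Let $d\ge3$, let $H$ be a graph, put $N=|V(H)|+2|E(H)|$, and let $q\ge1$ be an integer. In polynomial time one can construct a $q^{1/d}$-stabbed family of $N$ axis-parallel boxes that has $\lceil N/q\rceil$ scales and independence number $\operatorname{ind}(H)+|E(H)|$.

*Proof.* We start from a representation of subdivisions in the spirit of Chlebík and Chlebíková [15]. Number the vertices, and separately the edges, starting from $1$. Represent vertex $v$ by the line $(*,v,v)$, where $*$ denotes the free coordinate. Represent edge number $i$, with ends $u$ and $v$, by the two lines $(i,*,u)$ and $(i,v,*)$. Any further coordinates are $0$.

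Two such lines meet exactly when they agree in every coordinate that is fixed in both. So their intersection graph is $H$ with each edge subdivided twice. Subdividing an edge twice raises the independence number by exactly one.

Divide the lines into $\lceil N/q\rceil$ groups of size at most $q$. Turn each line of group $j$ into a box by replacing $*$ with $[0,4^jdN]$ and each fixed coordinate $c$ with $[c,c+1/2]$. This does not change the intersection graph.

Boxes in one group have equal diameters. Diameters in different groups differ by a factor greater than $2$. Each interval $[r/2,r)$ therefore contains the diameters of at most $q$ boxes, and $q$ points pierce these boxes. ∎

*Proof of Theorem 2.* The upper bound follows from Theorem 1(b), or from exhaustive search when $\sigma=1$.

Suppose that $\sigma=a+\theta$. The proof of [1, Theorem 2] is a polynomial-time reduction from 3-SAT instances of size $m$ to families of $n$ congruent $O(\alpha)$-stabbed axis-parallel boxes with $\alpha n^\theta=O(m)$. It applies throughout the range $1\le\alpha\le n^{1/d}$. Taking $\alpha=n^a$ gives $n^\sigma=O(m)$ with a single scale.

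Otherwise $\sigma=\min\{1,ad+b\}$. The standard reduction turns a formula of size $m$ into an Independent Set instance $H$ with $O(m)$ vertices and edges, so $N=O(m)$. Put $n=\lceil N^{1/\sigma}\rceil\ge N$ and $q=\lceil n^{ad}\rceil$. Lemma 10 gives an $O(n^a)$-stabbed family with $O(n^b)$ scales. Pad it to $n$ objects with copies of one box. This changes neither these properties nor the independence number. Again $n^\sigma=O(m)$.

In both cases, time $2^{O(n^{\sigma-\delta})}$ with $0<\delta<\sigma$ would solve 3-SAT in time $2^{O(m^{1-\delta/\sigma})}$, contradicting SH. ∎

## 5. Dominating Set

*Proof of Theorem 3.* Scale so that all diameters are at most $1$ and at least a positive constant. Choose a point in each object, and assign the object to the half-open unit grid cell $z\in\mathbb Z^d$ containing that point. Let $F_z$ be the set of objects assigned to $z$, and put $n_z=|F_z|$.

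Intersecting objects have cells at $\ell_\infty$-distance at most $2$. We treat the components of the graph separately, so we may assume that all occupied cells lie in a cube of side $O(n)$.

*Each cell has few choices.* Let $N_z$ be the set of objects assigned to cells within distance $2$ of $z$. Compute a maximal independent set $M_z$ of $N_z$. By Lemma 4, $q=\max_z|M_z|=O(\alpha^d)$.

The set $M_z$ dominates $N_z$, which includes everything that $F_z$ dominates. So a minimum dominating set contains at most $q$ objects of $F_z$; otherwise we could replace those objects by $M_z$.

Give each occupied cell a variable ranging over the subsets of $F_z$ of size at most $q$. It has $2^{n_z}$ values if $n_z\le q$, and at most $(en_z/q)^q$ values otherwise. In both cases this is $2^{O(\alpha n_z^\theta)}$. We minimize the total size of the chosen subsets, subject to one domination constraint per object. Each constraint involves cells at pairwise distance at most $4$.

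*Recursion.* Consider a set of unassigned cells, and suppose that every other cell sharing a constraint with one of them already has a value. Give each cell of the set mass $n_z$, and let $m$ be the total mass. Let $Q$ be a smallest cube of cells with mass at least $m/(2\cdot6^d)$, and let $r$ be its side.

If $r=1$, branch on that cell and recurse on the rest.

If $r\ge2$, let $Q_j$ be $Q$ enlarged by $j$ layers on every side. The cube $Q_r$ has side $3r\le6(r-1)$. It is covered by $6^d$ cubes of side $r-1$, so its mass is less than $m/2$.

Consider the $r$ shells $Q_{j+4}\setminus Q_j$ for $0\le j<r$. They lie in a cube of side $3r+6\le6r$, and each cell belongs to at most four of them. By Hölder's inequality, the sum of $n_z^\theta$ over our cells in this cube is at most $6r\,m^\theta$. So some shell has $\sum n_z^\theta\le24m^\theta$. Branch on all its variables. No constraint involves both the inside and the outside of the shell, so we solve these two parts separately. Each constraint is checked when its last variable is assigned.

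In either case there are $2^{O(\alpha m^\theta)}$ branches. Each has at most two subproblems, of mass at most $(1-6^{-d}/2)m$. The exponents sum geometrically to $O(\alpha n^\theta)$, and the recursion uses polynomial space. ∎
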